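\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\pp}{\partial}
\newcommand{\pb}{\bar{\partial}}
\newcommand{\ve}{\varepsilon}
\newcommand{\RR}{{\bf R}}
\newcommand{\CC}{{\bf C}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cV}{{\cal V}}
\newcommand{\re}{{\rm Re}\,}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Generalized Heisenberg Ferromagnet Models\\
of Large and Infinite Rank}
\vglue .3in
{\bf ABSTRACT}
\end{center}

The Heisenberg ferromagnet and nonlinear Schr\"odinger models of a Hermitian
symmetric space are studied in the operator norm, with no restriction on rank
or dimension. Using a damped form of their matrix valued conserved integrals,
we prove global existence for large data, for both compact and noncompact
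type. The $k$-th Sobolev norm is bounded by the $k$-th power of the smaller of
$\log(\mbox{time})$ and $\log(\mbox{rank})$. Multisoliton solutions on
Grassmannians attain both logarithms. In infinite rank the Sobolev norms can
therefore be unbounded, although the model is integrable.

\newpage
The continuous Heisenberg ferromagnet (HM) with spins on $S^2$ is integrable
and gauge equivalent to the nonlinear Schr\"odinger (NS) equation \cite{fadd}.
Fordy and Kulish \cite{ford} attached an NS equation to every Hermitian
symmetric space. Oh and Park \cite{op} gave the Lax pair of the corresponding
HM model, the gauge equivalence, and an infinite sequence of matrix valued
conserved integrals. Later work described the Hamiltonian structures and the
nonabelian algebra of conservation laws \cite{tu,anco}, and solved the Cauchy
problem globally for finite dimensional targets \cite{tu,koiso,rrs}. These
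existence results rest on inverse scattering or on scalar energies. When
measured in the operator norm, the energy estimates lose a power of the rank,
and in infinite rank they do not apply to fields outside the Hilbert--Schmidt
class. Operator valued soliton equations have long served to produce explicit
solutions \cite{march}, but we know of no global existence theorem for the HM
or NS model with general data of this kind.

In this Letter we extend the global theory to infinite rank and determine how
its estimates depend on the rank. The tool is the matrix valued integrals of
\cite{op}. With suitable integration constants, those of odd order are
squares, which control the derivatives of the field up to a logarithm of the
rank. In infinite rank they may diverge, but a damped version is finite and
almost conserved. This gives global solutions whose Sobolev norms grow at most
like a power of $\log t$. As an explicit example, we construct soliton
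collisions on Grassmannians which show that the bounds have the optimal order
in both rank and time.

We first describe the symmetric spaces. Let $H_1,H_2$ be complex Hilbert
spaces of any dimension, and let $V$ be a norm closed complex linear space of
bounded operators $H_2\to H_1$ such that $vv^*v\in V$ for all $v\in V$. Such a
space is called a $J^*$-algebra, and its open unit ball is a bounded symmetric
domain \cite{harris}. On $H_1\oplus H_2$ put
\begin{equation}
T=\frac i2\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad
U(v)=\begin{pmatrix}0&v\\-\sigma v^*&0\end{pmatrix},\qquad \sigma=\pm1 .
\end{equation}
Let $G$ be the closed group generated by the $\exp U(v)$, $v\in V$, and let $K$
be the centralizer of $T$ in $G$. The orbit $G/K$ of $T$ is of compact type for
$\sigma=1$ and of noncompact type for $\sigma=-1$. Rectangular, symmetric and
antisymmetric matrices give the series AIII, CI and DIII. The span of a family
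of anticommuting selfadjoint unitaries gives the quadrics BDI. Thus all
classical Hermitian symmetric spaces are included, with their infinite
dimensional versions, and $V$ may also be any $C^*$-algebra. We return to the
exceptional spaces below.

With $\pp=\pp/\pp x$ and $\pb=\pp/\pp t$, the HM equation for the spin
$Q=gTg^{-1}$ and the NS equation for $q:\RR^2\to V$ are
\begin{gather}
\pb Q+\pp[Q,\pp Q]=0, \label{hm}\\
i\pb q+\pp^2q+2\sigma qq^*q=0. \label{ns}
\end{gather}
The gauge transformation of \cite{op} carries over to operators. Choose the
frame $g$ so that $g^{-1}\pp g=U(q)$. Then $g^{-1}(\pp Q)g=U(iq)$ and
$[Q,\pp Q]=gU(q)g^{-1}$. Hence Eq.(\ref{hm}) fixes the off-diagonal part of
$Z=g^{-1}\pb g$. The diagonal part of the identity $\pb U=\pp Z+[U,Z]$ fixes
the rest of $Z$ up to a function of $t$, which is removed by multiplying $g$
on the right by a block diagonal unitary function of $t$. The result is
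\begin{equation}
Z=i\begin{pmatrix}-\sigma qq^*&\pp q\\ \sigma\pp q^*&\sigma q^*q\end{pmatrix},
\label{Z}
\end{equation}
and the off-diagonal part of the identity is Eq.(\ref{ns}). Conversely, let
$q$ be a classical solution of Eq.(\ref{ns}), and solve $\pb g=gZ$ starting
from a frame with $g^{-1}\pp g=U(q)$ at $t=0$. The difference $\pp g-gU(q)$
obeys the same linear equation as $g$, so it remains zero, and $gTg^{-1}$
solves Eq.(\ref{hm}). Notice that $\|q\|$ is the $G$-invariant operator norm
of $\pp Q$, and that $\pp^kq$ represents the $k$-th covariant derivative of
$\pp Q$ in a parallel frame.

For an operator valued function $f$ of $x$ we use the column and row norms of
operator space theory \cite{pisier},
\begin{equation}
\|f\|_c=\Big\|\int f^*f\,dx\Big\|^{1/2}=\sup_{|\xi|=1}\|f\xi\|_2,\qquad
\|f\|_r=\|f^*\|_c,\qquad \nn f=\max(\|f\|_c,\|f\|_r).
\end{equation}
Here $|\cdot|$ is the norm of a vector, $\|\cdot\|$ that of an operator, and
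$\|\cdot\|_2$ the $L^2$ norm. Let $X^k$ be the completion of the $V$-valued
Schwartz functions in the norm $\|f\|_{X^k}=\sum_{j\le k}\nn{\pp^jf}$. In
finite dimensions this is the usual Sobolev space. The rank enters through the
least number $n\in[1,\infty]$ such that
\begin{equation}
\int\|f\|^2dx\le n\,\nn f^2\qquad\mbox{for all $V$-valued }f .
\label{rank}
\end{equation}
For $p\times p'$ matrices, taking traces gives $n\le\min(p,p')$. For quadrics
$vv^*+v^*v$ is a scalar, so $n\le2$. Thus $n\le2r+1$ for every irreducible
classical space of rank $r$. We write
\[
M=\nn{q(t)},\qquad E_k(t)=\nn{\pp^kq(t)} .
\]
The constants $c,C,C_k$ below are positive and depend at most on $k$. We shall
prove three statements.

\medskip\noindent
(A) \underline{Global existence.} For $k\ge1$ and $q_0\in X^k$, Eq.(\ref{ns})
has a unique solution $q\in C(\RR;X^k)$ with $q(0)=q_0$. On bounded time
intervals it is a Lipschitz function of $q_0$ on bounded sets. The number $M$
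is constant, and
\begin{equation}
E_k(t)\le\max\big\{2E_k(0),\;C_kM^{2k+1}\ell^k\big\},\qquad
\ell=\min\big\{\log(2+M^4|t|),\;\log(2+n)\big\}.
\label{main}
\end{equation}

\noindent
(B) \underline{Uniform bound on the spin gradient.} If also
$\int\|q_0\|^2dx<\infty$, then for all $x$ and $t$
\begin{equation}
\|q(x,t)\|^2\le ME_1(0)+M^2\int\|q_0\|^2dx .
\label{sup}
\end{equation}

\noindent
(C) \underline{Optimality.} Let $\sigma=1$ and let $V$ consist of the
$d\times d$ matrices, $d=N^3+N$. There is a multisoliton solution such that,
for each $k\ge1$ and all $N$ large enough in terms of $k$,
\begin{equation}
1\le M\le3,\qquad E_k(0)\le C_k,\qquad E_k(2N^{12})\ge c\,(\log N)^k .
\label{lower}
\end{equation}

\noindent
By the gauge transformation, (A) gives a global solution of Eq.(\ref{hm}) for
every initial frame with $q_0\in X^3$. It is unique among spin fields having a
$C^1$ frame with $q\in C(\RR;X^3)\cap C^1(\RR;X^1)$. For this one applies (A)
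in the space of all operators $H_2\to H_1$, noting that two such frames of the
initial spin differ by a constant element of $K$. For comparison with
Eq.(\ref{main}), the scalar energy
${\rm Tr}\int(\pp q^*\pp q-\sigma(q^*q)^2)dx$ leads for $d\times d$ matrices to
$E_1(t)\le C(\sqrt d\,E_1(0)+dM^3)$.

We start with the local theory. The usual inequalities for the vector valued
functions $f\xi$ and $f^*\xi$ give
\begin{equation}
\sup_x\|f(x)\|^2\le\nn f\;\nn{\pp f},\qquad
\nn{\pp^jf}\le\nn f^{1-j/k}\,\nn{\pp^kf}^{j/k}\quad(0\le j\le k).
\label{interp}
\end{equation}
In particular, elements of $X^1$ are continuous functions into $V$. If $a$ is
operator valued and $u$ is vector valued, Fourier expansion of $u$ gives
\[
\|au\|_2\le(2\pi)^{-1/2}\|a\|_c\int|\hat u(\omega)|\,d\omega
\le\|a\|_c\|u\|_{H^1}.
\]
Combining this with $\|ab\|_c\le\sup_x\|a\|\,\|b\|_c$ and taking adjoints, we
find that $\nn{ab}$ is bounded both by $\nn a\,\|b\|_{X^1}$ and by
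$\|a\|_{X^1}\nn b$. In each term of $\pp^j(qq^*q)$ we may thus measure the
factor with most derivatives in $X^0$ and the other two in $X^1$. It follows
that $q\mapsto qq^*q$ is Lipschitz on bounded subsets of $X^k$, $k\geq1$.
Interpolation between $X^1$ and $X^k$ also gives
\begin{equation}
\|qq^*q\|_{X^k}\le C_k\|q\|_{X^1}^2\|q\|_{X^k}.
\label{tame}
\end{equation}
The group $e^{it\pp^2}$ is isometric and strongly continuous on $X^k$. The
contraction principle therefore gives a unique local solution, which continues
as long as its $X^1$ norm stays bounded. By Eq.(\ref{tame}), Schwartz data
give solutions lying in every $X^k$. It is enough to prove the estimates for
these smooth solutions. They are then global, and Gronwall's inequality for
differences extends (A) to all data by density. For (B) one approximates $q_0$
by cutting off and mollifying, which does not increase $\int\|q_0\|^2dx$.

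We now turn to the conserved integrals. Define
\[
\cS=i\pb+\pp^2+2\sigma qq^*
\]
on $H_1$-valued functions. Since $\pp^2+2\sigma qq^*$ is symmetric,
\begin{equation}
\big|\,\|v(t)\|_2-\|v(0)\|_2\big|\le\Big|\int_0^t\|\cS v\|_2\,dt'\Big| .
\label{unitary}
\end{equation}
For a constant vector $\xi$, the function $u=q\xi$ satisfies $\cS u=0$, so
$\|q\|_c$ is conserved. Moreover $q(x,-t)^*$ is again a solution of
Eq.(\ref{ns}), with values in $V^*$. Each estimate for column norms therefore
has a counterpart for row norms. In particular $M$ is constant.

For a scalar kernel $h$, write $I_h(a,b)u=a\,\big(h*(b^*u)\big)$. We take
\begin{equation}
h_\ve=\tfrac12\,{\rm sgn}(x)\,e^{-\ve|x|},\qquad
\pp h_\ve=\delta+\rho_\ve,\qquad \rho_\ve=-\tfrac\ve2\,e^{-\ve|x|},
\end{equation}
and introduce the \underline{damped Lax operator}
\begin{equation}
\cL=\pp+\sigma\cV,\qquad \cV=I_{h_\ve}(q,q).
\end{equation}
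Let $u$ be any smooth $H_1$-valued function, and put $f=q^*u$ and
$w=h_\ve*f$. The adjoint of Eq.(\ref{ns}) gives
$(i\pb+\pp^2)f=q^*\cS u+2\pp\big((\pp q^*)u\big)$. Using $\cS q=0$, we get
\begin{align*}
\cS(qw)&=q\,(i\pb+\pp^2)w+2(\pp q)\,\pp w\\
&=\cV\cS u+2\pp(qq^*)\,u+2I_{\rho_\ve}(q,\pp q)u+2I_{\rho_\ve}(\pp q,q)u .
\end{align*}
Since $\cS\pp u=\pp\cS u-2\sigma\pp(qq^*)\,u$, the local terms cancel, and
\begin{equation}
[\cS,\cL]=\cR,\qquad
\cR=2\sigma\big(I_{\rho_\ve}(q,\pp q)+I_{\rho_\ve}(\pp q,q)\big).
\label{lax}
\end{equation}
When $n$ is finite we may set $\ve=0$. Then $\cR=0$, and the positive operators
\begin{equation}
\int(\cL^kq)^*(\cL^kq)\,dx,\qquad k=0,1,2,\dots
\label{squares}
\end{equation}
are conserved. In this case $\cL=\pp+\sigma q\pp^{-1}q^*$ is the known Lax
operator of the constrained KP hierarchy \cite{ckp}. It also generates the
recursion of \cite{op}. Indeed, if all primitives there are taken by
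convolution with $h_0$, a diagonal block of the density $J_x^l$ is
proportional to $q^*\cL^{l-1}q$. As $\cL$ is skew-adjoint, the integral with
$l=2k+1$ is a multiple of Eq.(\ref{squares}). The idea of bounding a solution
by applying powers of a Lax operator to it is taken from work on the
Benjamin--Ono and Calogero--Moser equations \cite{gerard}.

To use Eq.(\ref{lax}) we need the norms of these integral operators on $L^2$.
Let $a,b$ be $V$-valued, with $\nn a\le\alpha$ and $\nn b\le\beta$. The
operator $I_1(a,b)$ is the product of the map $\xi\mapsto a\xi$ and the
adjoint of $\xi\mapsto b\xi$, so its norm is at most $\alpha\beta$.
Multiplying a kernel by $e^{i\omega x}$ conjugates the operator by a unitary.
Hence, if $\phi(x)=\int e^{i\omega x}dm(\omega)$ for a measure of total
variation $|m|$, then $\|I_{\phi h}\|\le|m|\,\|I_h\|$. The function
$e^{-\ve|x|}$ comes from a probability measure, which gives
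\begin{equation}
\|I_{\rho_\ve}(a,b)\|\le\tfrac12\ve\alpha\beta .
\label{rho}
\end{equation}
If in addition $\nn{\pp a}\le\alpha\nu$ and $\nn{\pp b}\le\beta\nu$, we claim
that
\begin{equation}
\|I_{h_\ve}(a,b)\|\le\Lambda\alpha\beta,\qquad
\Lambda=1+\min\Big\{\frac1\pi\log^+\frac\nu\ve,\;\frac12\log_2n\Big\}.
\label{log}
\end{equation}
For $\ve\ge\nu$, Young's inequality and Eq.(\ref{interp}) give the bound
$\alpha\beta\nu/\ve\le\alpha\beta$. For $\ve<\nu$, write
$h_\ve=h_\nu+(h_\ve-h_\nu)$. The Fourier transform of $h_\ve$ is
$-i\omega/(\omega^2+\ve^2)$, so the difference comes from a measure of total
variation $\pi^{-1}\log(\nu/\ve)$. This proves the first bound.

For the second it suffices to treat $h_0$, since $h_\ve=e^{-\ve|x|}h_0$. We
use the Rademacher--Menshov argument for triangular truncation \cite{kp}. By
Eq.(\ref{rank}), the measure $(\|a\|^2/\alpha^2+\|b\|^2/\beta^2)dx$ has mass
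at most $2n$. Divide the line into $2^J$ consecutive intervals of mass at most
$2$, where $J=\lceil\log_2n\rceil$. By the Cauchy--Schwarz inequality, each
diagonal block of $I_{h_0}(a,b)$ has norm at most $\alpha\beta/2$. Group the
other blocks by the stage of repeated bisection at which their two intervals
are separated. Each of the $J$ stages contributes pieces
$\pm\frac12\,1_{I'}I_1(a,b)1_{I''}$ with mutually orthogonal domains and
mutually orthogonal ranges, hence an operator of norm at most $\alpha\beta/2$.
The total is at most $(J+1)\alpha\beta/2$, which proves Eq.(\ref{log}).

We can now prove Eq.(\ref{main}). Let a smooth nonzero solution exist on
$[0,\tau]$; negative times are treated in the same way. Put
\[
\nu=\sup_{0\le t\le\tau}(E_k(t)/M)^{1/k},\qquad \mu=\Lambda M^2 .
\]
By Eq.(\ref{interp}), $\nn{\pp^jq}\le M\nu^j$ for $j\le k$. Let $u=q\xi$ with
$|\xi|=1$. Expand $\cL^ku$, as well as
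$\cS\cL^ku=\sum_{j=0}^{k-1}\cL^j\cR\cL^{k-1-j}u$, and move every $\pp$ to the
right using
\[
[\pp,I_h(a,b)]=I_h(\pp a,b)+I_h(a,\pp b).
\]
At most $k$ derivatives fall on any factor $q$, and at most $k-1$ on a factor
inside $\cV$. Thus Eqs.(\ref{rho}) and (\ref{log}) apply to every term. Each
$\pp$ costs a factor $\nu$, each $\cV$ a factor $\mu$, and $\cR$ a factor
$2\ve M^2\nu$. Therefore
\[
\|\cL^ku-\pp^ku\|_2\le C_kM\mu(\nu+\mu)^{k-1},\qquad
\|\cS\cL^ku\|_2\le C_k\ve M^3(\nu+\mu)^k .
\]
Applying Eq.(\ref{unitary}) to $\cL^ku$, and treating the row norm likewise,
we obtain
\begin{equation}
M\nu^k\le E_k(0)+C_kM\big[\mu(\nu+\mu)^{k-1}+\ve\tau M^2(\nu+\mu)^k\big].
\label{boot}
\end{equation}
With this $C_k\ge1$, choose $\theta=2^{-k-2}/C_k$ and $\ve=\theta/(\tau M^2)$.
If $\mu\le\theta\nu$, the last term of Eq.(\ref{boot}) is less than
$M\nu^k/2$, so $M\nu^k\le2E_k(0)$. Otherwise $z=\nu/M^2$ satisfies
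\[
\theta z<1+\min\Big\{\frac1\pi\log^+\frac{zM^4\tau}{\theta},\;
\frac12\log_2n\Big\}.
\]
This forces $z\le C_k\ell$, with $\ell$ evaluated at $t=\tau$. Since
$M\nu^k=M^{2k+1}z^k$, the proof of (A) is complete.

For (B), fix a point $x_0$. Let $u_\pm$ be the restrictions of $u=q\xi$ to the
half-lines $\pm(x-x_0)>0$, and put $f_\pm=\int e^{-\ve|x-x_0|}q^*u_\pm\,dx$.
Since $h_\ve$ is odd, pairs of points on the same side of $x_0$ drop out of
the following integral, leaving
\[
\int{\rm sgn}(x_0-x)\,\re\langle u,\cL u\rangle\,dx
=|u(x_0)|^2-\sigma\,\re\langle f_-,f_+\rangle .
\]
We have $|f_\pm|\le M\|u_\pm\|_2$, so
$|u(x_0)|^2\le M\|\cL u\|_2+M^4/2$. The bound $|h_\ve|\le1/2$ gives
$\|\cV\|\le\frac12\int\|q_0\|^2dx$ at $t=0$. Hence
Eqs.(\ref{unitary}), (\ref{lax}) and (\ref{rho}) yield
\[
\|\cL u(t)\|_2\le E_1(0)+\frac M2\int\|q_0\|^2dx
+2\ve M^2\Big|\int_0^tE_1\,dt'\Big| .
\]
Letting $\ve\to0$ and using $M^2\le\int\|q_0\|^2dx$, we obtain Eq.(\ref{sup}).

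Global existence for the NS equation extends to every bounded symmetric domain
in a Banach space. Such a domain is biholomorphic to the unit ball of a
$JB^*$-triple $V$ \cite{kaup}, and the equation is then Eq.(\ref{ns}) with
$qq^*q$ replaced by the triple product $\{q,q,q\}$. Every $JB^*$-triple is a
closed subtriple of an $\ell^\infty$ sum of Cartan factors \cite{fr}. Each
factor is a $J^*$-algebra or one of the two exceptional triples, of dimensions
$16$ and $27$. On an exceptional factor we use the ordinary Sobolev norms.
There the product estimates are standard, and conservation of mass and energy
gives $E_1(t)\le C(E_1(0)+M^3)$. All constants are uniform over the factors.
Defining $X^k$ by the supremum of the norms in the factors, we therefore get a
unique global solution for every $q_0\in X^k$, $k\geq1$.

The remainder of the Letter is devoted to (C), so that $\sigma=1$ and the spin
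lies in a complex Grassmannian. We use the Lyapunov equation form of the
multisoliton solutions \cite{lyap}. Let
$A={\rm diag}(\lambda_1,\dots,\lambda_d)$, with $\lambda_j=a_j-i\omega_j$ and
$a_j>0$. Let $P>0$ be a matrix such that $A^*P+PA\ge0$, and set
\begin{gather}
B=(A^*P+PA)^{1/2},\qquad D=(A+A^*)^{1/2},\qquad Y=e^{-xA-itA^2},\nonumber\\
\Gamma=P+Y^*Y,\qquad q=B\,\Gamma^{-1}Y^*D .
\label{sol}
\end{gather}
The matrix $W=DY\Gamma^{-1}Y^*D$ satisfies $0\le W\le D^2$. Differentiating,
and using $B^2=A^*\Gamma+\Gamma A-Y^*D^2Y$, we find
\begin{gather}
\pp q=q(W-A^*),\qquad \pb q=iq\big[A^{*2}-(A^*-A)W\big],\nonumber\\
\pp W=W^2-AW-WA^*=-q^*q .
\label{ric}
\end{gather}
Substitution shows that $q$ solves Eq.(\ref{ns}).

It is well known that such solitons change their polarizations when they
collide \cite{gv}. We shall send many fast solitons of small amplitude through
a cloud of slow ones, chosen so that the fast polarizations become aligned.
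Take a set $F$ of $N$ fast indices and a set $F^c$ of $N^3$ slow ones, with
\begin{equation}
\begin{array}{lll}
a_j=1/N,&\omega_j=\log N+j/N&(j\in F=\{1,\dots,N\}),\\[3pt]
a_j=\pi/2,&\omega_j=(j-N)/N^3&(j\in F^c=\{N+1,\dots,d\}).
\end{array}
\end{equation}
For $\zeta\in\CC^d$ let $f_\zeta(s)=\sum_j\zeta_je^{\lambda_js}$. With the
weight $\varpi(s)=(1+e^{2\pi s})^{-1}$, define $P$ by
\begin{equation}
\langle\zeta,P\zeta\rangle=\int|f_\zeta|^2\varpi\,ds+\sum_{j\in F}|\zeta_j|^2 .
\label{P}
\end{equation}
Since $f_{A\zeta}=f_\zeta'$, integration by parts gives
\begin{equation}
\langle\zeta,(A^*P+PA)\zeta\rangle
=\int|f_\zeta|^2(-\varpi')\,ds+\frac2N\sum_{j\in F}|\zeta_j|^2 .
\label{B}
\end{equation}
As $0<-\varpi'<2\pi\varpi$, the matrix $B$ is defined and $B^2\le2\pi P$.

The integral in Eq.(\ref{P}) has the Gram matrix
$P^0_{jl}=\big(2\sin\frac12(\bar\lambda_j+\lambda_l)\big)^{-1}$. Up to
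diagonal factors, this is a Cauchy matrix in the variables $e^{i\lambda_j}$.
By Cauchy's determinant formula, each of its principal minors equals
$\prod_jP^0_{jj}\prod_{j<l}\delta_{jl}$, with the indices restricted to the
minor and
\begin{equation}
\delta_{jl}=1-\frac{\sin a_j\,\sin a_l}
{\sin^2\frac12(a_j+a_l)+\sinh^2\frac12(\omega_j-\omega_l)} .
\end{equation}
We draw two conclusions for large $N$. First, $\frac12\le P^0_{jj}\le N$, and
$\delta_{jl}\ge\tanh^2\frac12(\omega_j-\omega_l)\ge N^{-7}$ for $j\neq l$. The
least eigenvalue of $P^0$ is at least $\det P^0/({\rm Tr}\,P^0)^{d-1}$, so
\begin{equation}
\|P\|,\ \|P^{-1}\|,\ \|B\|\le\kappa,\qquad \kappa=\exp N^7 .
\label{kappa}
\end{equation}
Second, $1-\delta_{jl}\ge1/(6N^2)$ for $j\in F$ and $l\in F^c$. As in the
proof of M\"untz's theorem, the squared distance in $L^2(\varpi\,ds)$ from a
fast exponential to the span of the slow ones is a ratio of two minors. It
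equals
\begin{equation}
P^0_{jj}\prod_{l\in F^c}\delta_{jl}\le Ne^{-N/6}.
\label{muntz}
\end{equation}

For a subspace $E\subset\CC^d$, let $m(E)$ be the maximum of
$|B\zeta|^2/\langle\zeta,P\zeta\rangle$ over nonzero $\zeta\in E$. If the
$\zeta^{(j)}$ form a $P$-orthonormal basis of $E$, then
$m(E)=\|\sum_jB\zeta^{(j)}(B\zeta^{(j)})^*\|$. Let $E_+$ be the span of the
fast coordinate vectors, and let $E_-$ be the $P$-orthogonal complement of the
slow ones. We claim that
\begin{equation}
m(\CC^d)\le2\pi,\qquad m(E_+)\ge c,\qquad m(E_-)\le4/N .
\label{masses}
\end{equation}
The first bound was shown above. For the second, take $\zeta_j=1$ on $F$ and
$\zeta_j=0$ on $F^c$. Then
$|f_\zeta|=e^{s/N}|\sum_{j=1}^Ne^{-ijs/N}|\ge N/4$ for $|s|\le1$, and
Eq.(\ref{B}) gives $|B\zeta|^2\ge cN^2$. The squared modulus of the
trigonometric sum has integral $2\pi N^2$ over each period $2\pi N$, and
$e^{2s/N}\varpi\le e^{-2|s|/N}$. Hence $\langle\zeta,P\zeta\rangle\le CN^2$.

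For the third, let $\zeta\in E_-$, let $\zeta'$ be arbitrary, and denote their
fast components by $b,b'$. Minimizing Eq.(\ref{P}) over the slow components
shows that $\langle\zeta,P\zeta'\rangle=\langle b,(1+\Delta)b'\rangle$. Here
$\Delta$ is the Gram matrix of the fast exponentials after their projections
on the slow span have been subtracted. By Eq.(\ref{muntz}),
$\|\Delta\|\le{\rm Tr}\,\Delta\le N^2e^{-N/6}\le1/N$. On the fast components
$A$ acts as $1/N-i\log N-i\Omega$, with $0\le\Omega\le1$. Therefore
\[
|B\zeta|^2=2\re\langle\zeta,PA\zeta\rangle
=\frac2N\langle\zeta,P\zeta\rangle+2\re\langle b,-i\Delta\Omega b\rangle
\le\frac4N\langle\zeta,P\zeta\rangle ,
\]
which proves Eq.(\ref{masses}).

It remains to show that the solitons have separated at $t=\pm N^{12}$. Call a
quantity negligible if it is $O(\exp(-cN^8))$. This property survives
multiplication by fixed powers of $\kappa$ and $N$. The diagonal entries $y_j$
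of $Y$ have modulus $e^{-a_j(x-x_j)}$, where $x_j=-2\omega_jt$, and the points
$x_j$ are at least $2N^9$ apart. At each of the two times, relabel the indices
so that $x_1<\dots<x_d$, and let $e_j$ be the coordinate vectors. Put
$\Gamma_j=\Gamma-|y_j|^2e_je_j^*$ and $v_j=\Gamma_j^{-1}e_j$. The formula for
the inverse of a rank one perturbation gives
\begin{equation}
qe_j=\frac{\sqrt{2a_j}\;\bar y_j\,Bv_j}{1+|y_j|^2\langle e_j,v_j\rangle},
\qquad |v_j|\le\kappa,\qquad
\langle e_j,v_j\rangle\ge\frac1{P_{jj}}\ge\frac1\kappa .
\label{column}
\end{equation}
In particular $|qe_j|\le C\kappa^3e^{-|x-x_j|/N}$. Together with
Eq.(\ref{ric}), this shows that $q$ is a Schwartz function of $x$.

Let $g_j\in e_j+{\rm span}(e_1,\dots,e_{j-1})$ be the Gram--Schmidt vectors
for $P$, and put $p_j=\langle g_j,Pg_j\rangle$ and $v^0=g_j/p_j$. Then
$\kappa^{-1}\le p_j\le\kappa$ and $|v^0|\le\kappa$. Also $Pv^0=e_j+\eta$,
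where $\eta$ lies in the span of the $e_l$ with $l>j$, and
$|\eta|\le\kappa^2$. Thus
\[
\Gamma_j(v^0-v_j)=\eta+\sum_{l<j}|y_l|^2v^0_l\,e_l .
\]
For $|x-x_j|\le N^9$ we have $|y_l|\le e^{-N^8}$ if $l<j$, and
$|y_l|\ge e^{N^8}$ if $l>j$. The last sum is therefore negligible. Moreover
$\Gamma_j\ge e^{2N^8}\sum_{l>j}e_le_l^*$, which gives
\[
|\Gamma_j^{-1}\eta|^2\le\kappa\langle\eta,\Gamma_j^{-1}\eta\rangle
\le\kappa e^{-2N^8}|\eta|^2 .
\]
So $v_j-v^0$ is negligible on this interval. Replacing $v_j$ by $v^0$ in
Eq.(\ref{column}) changes $qe_j$ there by at most $\kappa^C|v_j-v^0|$,
uniformly in $y_j$. The replacement produces the columns of
\begin{equation}
\tilde q=\sum_js_j\,\beta_je_j^*,\qquad \beta_j=\frac{Bg_j}{\sqrt{p_j}},\qquad
s_j=\frac{\sqrt{2a_jp_j}\;\bar y_j}{p_j+|y_j|^2},
\label{sep}
\end{equation}
and these obey the same exponential bound as $qe_j$. Hence $q-\tilde q$ is
negligible in $L^2$, with the Hilbert--Schmidt norm on matrices. In that norm,
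Eq.(\ref{ric}) bounds $\pp^kq$ pointwise by $C_k(\log N)^k$ times $q$, and the
same holds for $\tilde q$. By interpolation, $\nn{\pp^k(q-\tilde q)}$ is
negligible for every fixed $k$.

The norms of $\tilde q$ are explicit. Since $Ag_j-\lambda_jg_j$ is
$P$-orthogonal to $g_j$, we have $|\beta_j|^2=2a_j$. Up to a translation and a
constant phase, $s_j=\sqrt{a_j/2}\;e^{-i\omega_jx}\,{\rm sech}(a_jx)$. Thus
$\|s_j\|_2=1$, and the numbers $w_j=\|\pp^ks_j\|_2^2$ satisfy
$\omega_j^{2k}\le w_j\le C_k(a_j+\omega_j)^{2k}$. The overlaps of different
$\pp^ks_j$ are negligible. Up to negligible errors we conclude that
\begin{equation}
\|\pp^kq\|_r^2=\Big\|\sum_jw_j\,\beta_j\beta_j^*\Big\|,\qquad
\|\pp^kq\|_c^2=\max_j\,2a_jw_j .
\label{norms}
\end{equation}
For $k=0$, Eq.(\ref{masses}) now gives $1\le M\le3$. For every $k$, the column
norm and the slow part of the row norm are at most $C_k$.

At $t=-N^{12}$ the fast solitons come last in the ordering. Their vectors
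$g_j/\sqrt{p_j}$ then form a $P$-orthonormal basis of $E_-$, and
\[
E_k^2\le C_k\big(1+(\log N)^{2k}m(E_-)\big)\le C_k' .
\]
At $t=N^{12}$ they come first, and these vectors form a $P$-orthonormal basis
of $E_+$. Therefore
\[
E_k^2\ge\tfrac12(\log N)^{2k}m(E_+)\ge c\,(\log N)^{2k}.
\]
Shifting the origin of time gives Eq.(\ref{lower}), and (C) is proved. The
maps
$q\mapsto\left(\begin{smallmatrix}0&q\\ \pm q^t&0\end{smallmatrix}\right)$
preserve the equation and the norms. The same conclusion thus holds for the
compact series CI and DIII.

In infinite rank these examples can be combined into one solution. Let $V$ be
the compact operators on $\ell^2$, and let $\chi(t)>0$ tend to zero as
$t\to\infty$. Rescale the example with $N=N_j$ to $j^{-1}q(x/j,t/j^2)$. Choose
$N_j\ge j$ so large that $\chi(t_j)\le j^{-2}$ at $t_j=2j^2N_j^{12}$. The
initial $X^k$ norms of the rescaled solutions tend to zero, so the direct sum
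of their initial data lies in every $X^k$. By (A), its evolution is the direct
sum of the solutions. Hence $E_1(t_j)\ge cj^{-3/2}\log N_j$, and
\begin{equation}
\limsup_{t\to\infty}\frac{E_1(t)}{\chi(t)\log t}=\infty .
\end{equation}
So the logarithm in Eq.(\ref{main}) cannot be replaced by any function of
smaller order, even for individual smooth solutions.

To summarize, the matrix valued integrals of the generalized HM and NS models
give a global theory in arbitrary rank. For compact type, the optimal order of
growth of the $k$-th Sobolev norm is $(\log n)^k$ in the rank and $(\log t)^k$
in time. Our lower bounds rely on bright solitons, and we have not determined
whether the logarithms are also attained for noncompact type. It also remains
open whether the spin gradient is uniformly bounded when the assumption
$\int\|q_0\|^2dx<\infty$ in (B) is dropped.

\end{document}
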